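\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\JV}{\mathcal J(\mathcal V(I))}

\begin{document}
\title[The optimal exponent in the quaternionic Nullstellensatz]{The optimal exponent in the strong Nullstellensatz for slice regular polynomials in several quaternionic variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We make the strong Nullstellensatz for slice regular polynomials effective. If a right ideal $I$ of $\HH[q_1,\ldots,q_n]$ is generated in degree at most $d$, then $P$ vanishes on the zero set of $I$ if and only if $(Pa)^N\in I+(Pa)*I$ for every $a\in\HH$, where $N=\lfloor (n+4)d^n/2\rfloor$. For $d\ge2$ and $n\ge 19$ we show that the best possible exponent is exactly $\lceil n/2\rceil d^n$. Among ideals without real or spherical zeros, this value is the best exponent for all $d\ge 2$ and $n\ge3$.
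\end{abstract}
\maketitle

\section{Introduction}

A complex polynomial which vanishes on the zeros of an ideal of $\CC[z_1,\ldots,z_n]$ has a power in that ideal. By the work of Koll\'ar \cite{Ko} and Jelonek \cite{Je}, for ideals generated in degree at most $d$ the exponent $d^n$ is always enough, and it cannot be lowered. In this paper we study the corresponding problem over the quaternions.

Let $\HH[q_1,\ldots,q_n]$ be the ring of slice regular polynomials $\sum q_1^{\ell_1}\cdots q_n^{\ell_n}a_\ell$, with the slice product $*$, for which the variables are central. Powers always refer to this product, and degrees are total degrees. Given a right ideal $I$, let $\mathcal V(I)\subseteq\HH^n$ be its zero set and let $\JV$ be the right ideal generated by the polynomials vanishing there. Gori, Sarfatti and Vlacci \cite{GSV} and, independently, Alon and Paran \cite{AP2} proved, building on \cite{AP1}, that
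\[\JV=\sqrt I,\]
where $\sqrt I$ is the intersection of the completely prime right ideals containing $I$. An element of $\sqrt I$ need not have a power in $I$. The right substitute was found by Aryapoor \cite{Ar}: $P\in\sqrt I$ if and only if for each $a\in\HH$ there is an $N$ such that $(Pa)^N\in\sum_{k=0}^N(Pa)^k*I$. Cimpri\v c \cite{Ci} extended this to matrix polynomials and gave further descriptions of the radical. These results give no bound for $N$, and we know of none in the literature.

Following \cite{GSV}, we call \emph{arranged spherical set} the orbit of a point with commuting components under simultaneous conjugation. Real points are included. Our main result is the following.

\begin{theorem*}
Let $I$ be a right ideal of $\HH[q_1,\ldots,q_n]$ generated by polynomials of degree at most $d$, where $d\ge1$.
\begin{enumerate}
\item For $N=\lfloor (n+4)d^n/2\rfloor$ we have
\begin{equation}\label{main}
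\JV=\{P:\ (Pa)^N\in I+(Pa)*I\ \text{ for all }a\in\HH\}.
\end{equation}
\item Let $d\ge2$. Suppose that $n\ge19$, or that $n\ge3$ and $\mathcal V(I)$ contains no arranged spherical set. Then \eqref{main} holds with
\[N=\lceil n/2\rceil\, d^n.\]
\item For all $n\ge1$ and $d\ge2$ there is such an ideal, with no arranged spherical set in $\mathcal V(I)$, for which \eqref{main} fails whenever $N<\lceil n/2\rceil d^n$.
\end{enumerate}
\end{theorem*}

The exponent depends neither on $P$ nor on the number of generators. Outside the range of (2) we determine it only up to an additive error of $2d^n$; see Remark \ref{left}.

We attach to $I$ a linear system on $\PP^n\times\PP^1$ with B\'ezout number $(n+1)d^n$. The sharp commutative results of Jelonek \cite{Je} and of Li, Meng, Su and Zhu \cite{LMSZ} bound the local exponents of its base ideal by this number. That is about twice the value we want, and it does not by itself give membership in $I+P*I$. The factor two is recovered from a real structure without real points. For even $n$ a further $d^n/2$ has to be gained. This comes from Bogomolov's instability theorem, together with the fact that there is no real rational map from $\PP^n$ to a conic without real points.

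Several tools are borrowed. Lemma \ref{division} is a local form of the method of \cite{Ko} as sharpened in \cite{LMSZ}. Lemma \ref{siu} refines Siu's inequality \cite[Theorem 2.2.15]{La2}. The vector bundle argument in Proposition \ref{even} is adapted from Lazarsfeld's bound for the gonality of complete intersection curves \cite[\S4]{La1}. The extremal ideals contain the chain of equations of the classical Masser--Philippon example.

In Section 2 we pass to $\PP^n\times\PP^1$ and reduce the problem to local exponents. Section 3 contains the geometric estimates. In Section 4 we prove the Theorem.

\section{Slice regular polynomials and linear systems}

Let $\mathcal V_c(I)$ be the set of points of $\mathcal V(I)$ with commuting components. We use the qualitative Nullstellensatz in the following form.

\begin{theorem}[\cite{AP1,AP2,GSV}]\label{known}
For a right ideal $I$, the ideal $\JV=\sqrt I$ is the set of polynomials vanishing on $\mathcal V(I)$, and also the set of polynomials vanishing on $\mathcal V_c(I)$.
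\end{theorem}

The case $I=0$ is trivial, so from now on $I\neq0$, and we fix finitely many generators $P_k$ of degree at most $d$.

Put $\CC=\RR+\RR i$ and $S=\CC[z_1,\ldots,z_n]$. Splitting the coefficients of a slice regular polynomial, we write $P=F+Gj$ with $F,G\in S$, and we set
\[\widehat P=\begin{pmatrix}F&G\\-\overline G&\overline F\end{pmatrix},\]
where the bar conjugates the coefficients. This identifies $\HH[q_1,\ldots,q_n]\otimes_\RR\CC$ with $M_2(S)$; compare \cite{Ci}. Let $M\subseteq S^2$ be the submodule generated by the columns of the $\widehat P_k$. Then $I\otimes\CC$ consists of the matrices with columns in $M$, so
\begin{equation}\label{module}
P^N\in I+P*I\quad\Longleftrightarrow\quad \widehat P^NS^2\subseteq M+\widehat PM .
\end{equation}

Every point with commuting components has the form $h^{-1}zh$, with $z\in\CC^n$ and $h=u+vj\ne0$, $u,v\in\CC$. The two complex components of $hP(h^{-1}zh)=\sum z^\ell ha_\ell$ are the entries of the row $(u,v)\widehat P(z)$.

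Let $X=\PP^n\times\PP^1$, let $H$ and $\xi$ be the hyperplane classes of the two factors, and put
\[L=dH+\xi,\qquad \delta=L^{n+1}=(n+1)d^n.\]
The entries of the rows $(u,v)\widehat P_k$, homogenized to degree $d$, span a subspace $V\subseteq H^0(X,L)$. Let $\fa$ be its base ideal, $Z$ its base locus, and $Z^0=Z\cap(\CC^n\times\PP^1)$. By Theorem \ref{known},
\begin{equation}\label{dict}
P\in\JV\quad\Longleftrightarrow\quad (u,v)\widehat P(z)=0\ \text{ on }Z^0 .
\end{equation}
Write $C_z=\{z\}\times\PP^1$. The arranged spherical set through $z\in\CC^n$ lies in $\mathcal V(I)$ exactly when $C_z\subseteq Z$.

The antiholomorphic involution
\[\sigma(z,[u:v])=(\bar z,[-\bar v:\bar u])\]
makes $X$ a real variety, and it has no fixed point on the factor $\PP^1$. It acts on sections of $L$ by $s^\sigma(z,u,v)=\overline{s(\bar z,-\bar v,\bar u)}$. This action is antilinear, has square $-1$, and exchanges the entries of $(u,v)\widehat P_k$ up to sign. Hence $V$ and $Z$ are $\sigma$-stable, and $\dim V$ is even.

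\begin{definition}
We denote by $\nu(I)$ the least $N$ such that $P^N\in I+P*I$ for all $P\in\JV$. For $x\in X$, the \emph{local exponent} $N(x)$ is the least $N\geq 0$ such that $g^N\in\fa_x$ for all $g\in\sqrt{\fa_x}$.
\end{definition}

The next statement follows from the argument of \cite{Ar}.

\begin{lemma}\label{converse}
Equality \eqref{main} holds if and only if $N\ge\nu(I)$.
\end{lemma}
\begin{proof}
Since $\JV$ and $I+P*I$ are right ideals, the inclusion $\subseteq$ is equivalent to $N\ge\nu(I)$. The other inclusion holds for every $N$. Indeed, if $P\notin\JV$, there is $(z,[w])\in Z^0$ with $w\widehat P(z)\neq0$. Nonzero rows represent nonzero quaternions, so $w\widehat{Pa}(z)=w$ for some $a\in\HH$. Then $Q\mapsto w\widehat Q(z)$ kills $I+(Pa)*I$ but not $(Pa)^N$.
\end{proof}

\begin{proposition}\label{global}
Suppose that, for every $z\in\CC^n$, we have $N(x)\le N_1$ at all points of $C_z$, and $N(x)\le N_2$ at all but finitely many of them. Then $\nu(I)\le N_1+N_2$.
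\end{proposition}
\begin{proof}
Let $P\in\JV$ and $R=S[\lambda]$. Let $M'\subseteq R^2$ be generated by $M$ and the columns of $\widehat P-\lambda$. By the Cayley--Hamilton theorem,
\[R^2/M'\cong S^2\Big/\sum_{k\geq 0}\widehat P^kM=S^2/(M+\widehat PM),\]
with $\lambda$ acting as $\widehat P$. By \eqref{module} we have to show that $\lambda^{N_1+N_2}R^2\subseteq M'$.

Identify $R^2$ with $H^0(\PP^1_R,\OO(1))$. A set of $m$ generators of $M'$ gives an exact sequence
\[0\to\mathcal K\to\OO^m\to\fa'(1)\to0\]
on $\PP^1_R$, where $\fa'$ is an ideal sheaf containing $\fa$. On the chart $u\ne0$ we have $\lambda-g\in\fa'$, where $g$ is the first entry of $(1,v/u)\widehat P$, and $g\in\sqrt\fa$ by \eqref{dict}. The chart $v\neq0$ is analogous. Hence $\lambda^{N_1}\in\fa'$ everywhere. Also $\lambda^{N_2}\in\fa'$ outside a closed set $W$ which is finite over $R$, and therefore affine.

It follows that $\lambda^{N_1}R^2\subseteq H^0(\fa'(1))$. Since $H^0(\fa'(1))/M'$ embeds in $H^1(\mathcal K)$, it remains to see that $\lambda^{N_2}$ kills $H^1(\mathcal K)$. The Koszul relations give a map $\bigwedge^2\OO^m\otimes\OO(-1)\to\mathcal K$, whose cokernel $\mathcal H$ is killed by $\fa'$. Since $H^1(\OO(-1))=0$ and $H^1$ is right exact on $\PP^1_R$, we have $H^1(\mathcal K)\cong H^1(\mathcal H)$. Multiplication by $\lambda^{N_2}$ on $\mathcal H$ factors through a coherent sheaf supported on $W$, and such a sheaf has no $H^1$.
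\end{proof}

\section{Vanishing sets counted with multiplicity}

We first bound the local exponents by intersection numbers. We then show that a nearly extremal exponent produces two long curvilinear base points on a modification of $X$, and we bound their length.

\subsection{Local exponents and B\'ezout inequalities}

Let $\Bbbk\subset\CC$ be a countable algebraically closed field, stable under conjugation, over which $V$ is defined. Choose $s_1,\ldots,s_{n+1}\in V$ whose coordinates, in a basis defined over $\Bbbk$, are algebraically independent over $\Bbbk$. Put $Y_0=X$, and let $Y_k$ be the closure of $\{s_1=\cdots=s_k=0\}\setminus Z$. By Bertini's theorem, $Y_k$ is empty or reduced of pure codimension $k$, and $s_k$ is a nonzerodivisor on $Y_{k-1}$. The St\"uckrad--Vogel cycles $\Lambda_k$ are defined by
\[[Y_{k-1}\cap\{s_k=0\}]=[Y_k]+\Lambda_k .\]
They are effective and supported on $Z$. The numbers
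\[\gamma=\#Y_{n+1},\qquad b=d^n-\xi\cdot Y_n\]
do not depend on the choices. Computing $L^{n+1}$ and $\xi L^n=d^n$ one step at a time, we get
\begin{equation}\label{bezout}
\delta=\gamma+\sum_{k=1}^{n+1}L^{n+1-k}\Lambda_k,\qquad b=\sum_{k=1}^n\xi L^{n-k}\Lambda_k,\qquad 0\le b\le d^n .
\end{equation}

For $x\in Z$ and $k\le n$, let $\mu_k$ be the largest coefficient in $\Lambda_k$ of a component through $x$, or $0$ if there is none. Put $\mu=\mu_1+\cdots+\mu_n$, and let $e$ be the coefficient of $x$ in $\Lambda_{n+1}$. We write $(\OO,\fm)$ for the local ring of $X$ at $x$.

\begin{lemma}\label{division}
If $x\in Z$ and $g\in\sqrt{\fa_x}$, then $\OO/(\fa_x:g^\mu)$ has length at most $e$. In particular $N(x)\le\mu+e$.
\end{lemma}
\begin{proof}
Let $K_k$ be the Koszul complex of $s_1,\ldots,s_k$ over $\OO$. We construct morphisms $\varphi_k:\OO_{Y_k,x}\to K_k$ in the derived category of $\OO$ which send $1$ to the class of $g^{\mu_1+\cdots+\mu_k}$ in $H_0(K_k)$. We start with the identity $\varphi_0$.

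Put $A=\OO_{Y_{k-1},x}/(s_k)$. As $s_k$ is a nonzerodivisor, tensoring $\varphi_{k-1}$ with the Koszul complex of $s_k$ gives a morphism $\psi:A\to K_k$. Let $U$ be the kernel of $A\to\OO_{Y_k,x}$. At a minimal prime of $A$, either $U$ vanishes, or the prime contains $g$ and $A$ has length at most $\mu_k$. So the support of $U'=g^{\mu_k}U$ has codimension greater than $k$, and $\operatorname{Ext}^l(U',\OO)=0$ for $l\le k$. Since $K_k$ is a free complex in homological degrees $0,\ldots,k$, every morphism $U'\to K_k$ is zero. Thus $g^{\mu_k}\psi$ restricts to zero on $U$, and so it factors through a morphism $\varphi_k$ as required.

Looking at $\varphi_n$ on $H_0$, we see that $g^\mu$ multiplies the ideal of $Y_n$ into $(s_1,\ldots,s_n)$. Hence $\OO/(\fa_x:g^\mu)$ is a quotient of $\OO_{Y_n,x}/(s_{n+1})$, which has length $e$.
\end{proof}

\begin{corollary}\label{generic}
On each $C_z$ we have $N(x)\le b$ at all but finitely many points.
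\end{corollary}
\begin{proof}
Outside $Z$ we have $N(x)=0$, so we may assume $C_z\subseteq Z$. For all but finitely many $x\in C_z$, we have $e=0$ and every component of $\Lambda_k$ through $x$ contains $C_z$. Such a component dominates $\PP^1$, so $\mu_k\le\xi L^{n-k}\Lambda_k$. Now apply \eqref{bezout} and Lemma \ref{division}.
\end{proof}

\begin{lemma}\label{count}
Let $x\in Z^0$, and choose $\Bbbk$ so that $x$ is defined over it.
\begin{enumerate}
\item We have $2\mu+2e\le\delta+b$.
\item If $d\ge2$, then $\gamma+4\mu+2e\le\delta+3b$.
\item If $d\ge2$ and $Z^0$ contains no $C_z$, then $\gamma+4\mu+2e\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The tuple $(s_k^\sigma)$ is again generic over $\Bbbk$, so an automorphism of $\CC$ over $\Bbbk$ carries $(s_k)$ to it. Composing with $\sigma$, we obtain a semilinear automorphism of $X$ which is compatible with both projections, preserves each $\Lambda_k$, and sends $x$ to $\sigma x\neq x$. In particular $\deg\Lambda_{n+1}\ge2e$.

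Let $k\le n$, and let $W$ be a component of $\Lambda_k$ through $x$ with coefficient $\mu_k$. Its image $W'$ passes through $\sigma x$ and has the same coefficient. If $W$ dominates $\PP^1$, then
\[L^{n+1-k}\Lambda_k\ge\xi L^{n-k}\Lambda_k\ge\mu_k.\]
Otherwise $W$ and $W'$ lie over different points of $\PP^1$, and $L^{n+1-k}\Lambda_k\ge2d\mu_k$. Statements (1) and (2) now follow from \eqref{bezout}.

For (3) we show that $L^{n+1-k}\Lambda_k\ge4\mu_k$. A subvariety of dimension $m\ge2$ has $L$-degree at least $\min(d^m,md^{m-1})\ge4$. So let $W$ be a curve. It is not a $C_z$, hence $L\cdot W\ge d\,H\cdot W\ge2$, and likewise for $W'$. We are done unless $W=W'$ and $H\cdot W=1$. In that case $W$ projects onto a line through $z$ and $\bar z$, where $x\in C_z$. Then $Z$ meets $C_p$ for the real point $p=(z+\bar z)/2$, and by symmetry it does so in at least two points. As the sections in $V$ are linear in $(u,v)$, we get $C_p\subseteq Z$, a contradiction.
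\end{proof}

\subsection{Curvilinear base points}

In this subsection $n\ge3$. A finite scheme is \emph{curvilinear} if its local rings have the form $\CC[t]/(t^m)$.

\begin{definition}
A \emph{model} is a smooth projective variety $X'$ with a birational morphism $\pi:X'\to X$, such that $\sigma$ lifts to $X'$ and $\fa\OO_{X'}=\mathcal I_T(-E)$. Here $E$ is an effective divisor and $T$ is a finite curvilinear scheme, possibly empty. We put $L'=\pi^*L-E$ and $\Delta=L'^{\,n+1}$.
\end{definition}

On a model, $V$ is a space of sections of $L'$ with base scheme $T$, so $L'$ is nef. Any $n+1$ general sections generate $\mathcal I_T$ along $T$, and their other common zeros are the $\gamma$ points of $Y_{n+1}$. The first $n$ of them cut out the strict transform of $Y_n$. Thus
\begin{equation}\label{model}
\Delta=\gamma+\operatorname{length}T,\qquad \xi\cdot L'^{\,n}=d^n-b .
\end{equation}
We denote by $C$ the strict transform of a general $C_z$. Then $L'\cdot C\le1$, and effective divisors have nonnegative degree on $C$.

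\begin{lemma}\label{tail}
Let $x\in Z^0$, $N=N(x)$ and $r=2\mu+e-N$. There is a model with $\operatorname{length}T\ge2(N-3r)$.
\end{lemma}
\begin{proof}
Note that $r\ge\mu$ by Lemma \ref{division}. If $N\le3r$, we blow up $\fa$ and resolve singularities over $\RR$. So assume $N>3r$, and take $g\in\sqrt{\fa_x}$ with $g^{N-1}\notin\fa_x$.

Let $h_k$ be the length of $(\fa_x,g^k)/(\fa_x,g^{k+1})$. These numbers are nonincreasing, and positive for $k<N$. By Lemma \ref{division}, $h_\mu+\cdots+h_{N-1}\le e$. If $h_r\ge2$, this sum would be at least $(N-\mu)+(r-\mu+1)=e+1$. Hence $h_r=1$, which means that $(\fa_x:g^r)+(g)=\fm$. Therefore
\[\OO/(\fa_x:g^r)\cong\CC[g]/(g^{N-r}).\]
If $r=0$, then $\fa_x$ is curvilinear of colength $N$, and we put $X_1=X$ and $x'=x$.

Let $r\ge1$. Then $t=g$ is part of a system of formal coordinates $t,y_1,\ldots,y_n$ in which
\[t^r(y_1,\ldots,y_n,t^{N-r})\subseteq\fa_x\subseteq(y_1,\ldots,y_n,t^{N-r}).\]
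Here we work in the completion. The parts linear in $y$ of the elements of $\fa_x$ form a $\CC[[t]]$-module containing all $t^ry_l$. After a $\CC[[t]]$-linear change of the $y_l$, it has a basis $t^{c_l}y_l$ with $0\le c_l\le r$. The ideal
\[\mathfrak q=(t^{c_1}y_1,\ldots,t^{c_n}y_n)+\fm^{2r}\]
is $\fm$-primary, so it comes from an ideal of $\OO$. Let $X_1$ be the blow-up of $X$ along $\mathfrak q$ and its conjugate at $\sigma x$. The chart where $t^{2r}$ generates $\mathfrak q$ contains a smooth point $x'$ with formal coordinates $t$ and $y_l'=y_l/t^{2r-c_l}$.

Each product $y_ly_k$ is divisible by $t^{2r}y_l'y_k'$. Hence at $x'$ the ideal $\fa$ becomes $t^{2r}\fa'$, with $\fa'\subseteq(y',t^{N-3r})$. Moreover $\fa'$ contains $t^{N-2r}$ and, for each $l$, an element congruent to $y_l'$ modulo $(t)+(y')^2$. So $\fa'$ is curvilinear, of finite colength at least $N-3r$.

In both cases we have found conjugate curvilinear schemes at $x'$ and $\sigma x'$. Their union $T$ satisfies $\fa\OO_{X_1}=\mathcal I_T\fa''$, with $\fa''$ invertible near $T$. Blowing up $\fa''$ and resolving singularities over $\RR$ changes nothing near $T$, and gives the model.
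\end{proof}

\begin{lemma}\label{siu}
Let $X'$ be a model with $\Delta>0$. Let $D$ be a prime divisor which moves in a pencil without fixed components and satisfies $D\cdot C\ge1$. Put $\alpha=DL'^{\,n}$ and $\alpha'=D^2L'^{\,n-1}$. Then $\alpha>0$ and
\[\Delta\le(n+1)\,\alpha\int_0^1(1-t\alpha'/\alpha)_+^n\,dt\le(n+1)\,\alpha .\]
\end{lemma}
\begin{proof}
The divisor $mL'-(m+1)D$ has negative degree on $C$, so it has no sections. Therefore
\[h^0(X',mL')\le\sum_{k=0}^m h^0\bigl(D,(mL'-kD)|_D\bigr).\]
The class $D|_D$ is effective, so $\alpha'\ge0$ and the summands are nonincreasing in $k$. Group them into a fixed number of equal blocks, let $m\to\infty$, and then refine the blocks. This gives $\Delta\le(n+1)\int_0^1f(t)\,dt$, where $f(t)$ is the volume of $(L'-tD)|_D$. As $f(t)\le f(0)=\alpha$, we have $\alpha>0$. Finally, Fujita approximation and the Khovanskii--Teissier inequalities \cite[Theorems 11.4.4 and 1.6.1]{La2} give
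\[f(t)\,\alpha^{n-1}\le\bigl((L'-tD)L'^{\,n-1}D\bigr)_+^n=(\alpha-t\alpha')_+^n.\qedhere\]
\end{proof}

Taking for $D$ a general fibre of $X'\to\PP^1$ and using \eqref{model}, we obtain for every model
\begin{equation}\label{volume}
\Delta\le(n+1)(d^n-b).
\end{equation}
The next result is responsible for the dependence on the parity of $n$.

\begin{proposition}\label{even}
If $n\ge4$ is even, then every model satisfies $\Delta\le(n+1)\gamma$.
\end{proposition}
\begin{proof}
Suppose that $\gamma<\Delta/(n+1)$. In particular $\Delta>5\gamma\ge0$.

\emph{Step 1: a rank two bundle.} We have $\dim V>n$, since otherwise the finite base locus would be empty and $\Delta$ would vanish. As $\dim V$ is even, $\dim V\ge n+2$. The tuples $(t_1,t_1^\sigma,\ldots,t_{n/2+1},t_{n/2+1}^\sigma)$ form a real form of $V^{n+2}$, so they are Zariski dense. Choose a general one. Since $T$ is curvilinear, its first $n$ members cut out a smooth $\sigma$-stable curve $\Gamma\supseteq T$. The last two span a $\sigma$-stable space $U$, which generates the line bundle $\mathcal B=L'|_\Gamma(-T)$ of degree $\gamma$.

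Let $\widetilde X\subset X'\times\PP^{n-1}$ be the blow-up of $\Gamma$, with exceptional divisor $\Theta=\Gamma\times\PP^{n-1}$. The class $\eta=L'-\Theta$ is pulled back from a hyperplane of $\PP^{n-1}$. A general fibre $\Sigma$ of $\widetilde X\to\PP^{n-1}$ is a smooth surface cut out in $X'$ by $n-1$ sections of $L'$, and $\Theta|_\Sigma=\Gamma\sim L'|_\Sigma$. Both $\Gamma$ and $\Sigma$ are connected, by their Koszul resolutions and Kawamata--Viehweg vanishing for the nef and big divisor $L'$. Put
\[\mathcal E=\ker(U\otimes\OO_{\widetilde X}\to\mathcal B\otimes\OO_\Theta).\]
This is a $\sigma$-stable vector bundle of rank two with $c_1=-\Theta$. Its class $c_2$ is represented by $\gamma$ fibres of $\Theta\to\Gamma$.

\emph{Step 2: a real pencil.} On $\Sigma$ we have $c_1^2=\Delta>4\gamma=4c_2$. Bogomolov's theorem (see \cite[\S4]{La1}) gives a saturated invertible subsheaf $\OO(-B)\subset\mathcal E|_\Sigma$ such that $\Gamma-2B$ has positive degree on every ample class. In particular $2B\cdot L'\le\Delta$. This is the maximal destabilizing subsheaf for every polarization. By the relative Harder--Narasimhan filtration \cite[Theorem 2.3.2]{HL}, for general $\Sigma$ it is the restriction of a single saturated subsheaf of $\mathcal E$. That subsheaf is reflexive of rank one, hence of the form $\OO(-\widetilde B)$, and by uniqueness it is $\sigma$-stable.

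The inclusion $\OO(-\widetilde B)\to U\otimes\OO$ is a pair of sections of $\widetilde B$. By saturation, their only possible common component is $\Theta$. But then $B-\Gamma$ would be effective, against $2B\cdot L'\le\Delta$. So they have no common component, and $B^2\ge0$.

The pair defines a rational map $\psi$ from $X'$ to the line $\PP(U)$ which commutes with $\sigma$. The involution has no fixed point on $\PP(U)$, while $C_z$ is $\sigma$-stable for $z$ in the Zariski dense set $\RR^n$. Hence $\psi$ is not constant on $C$. If $B'$ is the class on $X'$ of the pencil without fixed components that defines $\psi$, we obtain
\[B'\cdot C\ge1,\qquad \widetilde B=B'-k\Theta=B''+k\eta,\]
where $k\ge0$ is an integer and $B''=B'-kL'$.

\emph{Step 3: $k=0$.} On $\Sigma$ put $\beta=B\cdot L'/\Delta$ and $\beta'=B^2/\Delta$. Then $0\le\beta\le1/2$, and $0\le\beta'\le\beta^2$ by the Hodge index theorem. The class
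\[\Omega=c_2(\mathcal E(\widetilde B))=c_2(\mathcal E)-\Theta\widetilde B+\widetilde B^2\]
is effective or zero, because it represents the zero scheme of a section with no divisorial zeros. From $\Omega\,\eta^{n-1}\ge0$ we get
\begin{equation}\label{beta}
\beta(1-\beta)\le\beta-\beta'\le\gamma/\Delta<1/(n+1)\le1/5,
\end{equation}
so $\beta<3/10$. Next we intersect with $L'\eta^{n-2}$. We have
\[c_2(\mathcal E)L'\eta^{n-2}=0,\quad \Theta\widetilde BL'\eta^{n-2}=k\Delta,\quad \widetilde B^2L'\eta^{n-2}=(\beta'+2k\beta)\Delta .\]
The last equality uses $\eta^n=0$, $B''|_\Sigma=B$ and $B''^2L'\eta^{n-2}=B''^2L'^{\,n-1}=B^2$. So $\Omega L'\eta^{n-2}\ge0$ gives $k(1-2\beta)\le\beta'<9/100$, and $k=0$. It follows that $B'L'^{\,n}=\beta\Delta$ and $B'^2L'^{\,n-1}=\beta'\Delta$.

\emph{Step 4: conclusion.} Since $X'$ is rational, Stein factorization of $\psi$ gives $B'\sim mD$ with $D$ as in Lemma \ref{siu}. If $m\ge2$, that lemma gives $\beta\ge2/(n+1)$, so $\beta(1-\beta)\ge1/(n+1)$, against \eqref{beta}. If $m=1$, put $y=1-\beta'/\beta\in[1/2,1]$. The lemma gives
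\[1\le\beta(1+y+\cdots+y^n)\le(n+1)\beta y=(n+1)(\beta-\beta').\]
The second inequality holds at $y=1/2$ and at $y=1$, hence in between by convexity. This again contradicts \eqref{beta}.
\end{proof}

\section{The effective Nullstellensatz and its optimality}

By Lemma \ref{converse}, the Theorem of the Introduction follows from Theorems \ref{upper} and \ref{lower}.

\begin{theorem}\label{upper}
We always have $\nu(I)\le(n+4)d^n/2$. If $d\ge2$, then $\nu(I)\le\lceil n/2\rceil d^n$ in each of the following cases:
\begin{enumerate}
\item $n\ge17$ is odd, or $n\ge20$ is even;
\item $n\ge3$ and $\mathcal V(I)$ contains no arranged spherical set.
\end{enumerate}
\end{theorem}
\begin{proof}
If $Z^0$ is empty, then $\nu(I)=0$ by Proposition \ref{global}. Otherwise, Lemmas \ref{division} and \ref{count}(1) show that the local exponents on $Z^0$ have a maximum $N_1=N(x)\le(\delta+b)/2$. By Proposition \ref{global} and Corollary \ref{generic},
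\[\nu(I)\le N_1+b\le(\delta+3b)/2\le(n+4)d^n/2 .\]

Now let $d\ge2$ and $n\ge3$. Take $r$ and the model given by Lemma \ref{tail} at $x$. Lemma \ref{count}(2) and \eqref{model} give
\[\gamma+2N_1+2r\le\delta+3b,\qquad \gamma+2N_1-6r\le\Delta .\]
Eliminating $r$, we find
\begin{equation}\label{eight}
8N_1\le3\delta+9b+\Delta-4\gamma .
\end{equation}
By \eqref{volume} and Proposition \ref{even},
\begin{equation}\label{parity}
\Delta-4\gamma\le\begin{cases}(n+1)(d^n-b)&\text{if $n$ is odd,}\\ (n-3)(d^n-b)&\text{if $n$ is even.}\end{cases}
\end{equation}
Therefore
\[8(N_1+b)\le\begin{cases}4(n+1)d^n+(16-n)b&\text{if $n$ is odd,}\\ 4nd^n+(20-n)b&\text{if $n$ is even,}\end{cases}\]
which settles case (1).

In case (2), $Z^0$ contains no $C_z$. So we may take $N_2=0$ in Proposition \ref{global}, and $\nu(I)\le N_1$. Lemma \ref{count}(3) removes the term $9b$ from \eqref{eight}, and \eqref{parity} then gives $N_1\le\lceil n/2\rceil d^n$.
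\end{proof}

Let $P^c$ be obtained from $P$ by conjugating its coefficients. The symmetrization $P^s=P*P^c$ has real coefficients, so $P^s*I\subseteq I$, and we get a statement of the classical shape.

\begin{corollary}
If $P$ vanishes on $\mathcal V(I)$, then $(P^s)^N\in I$ for $N=\lfloor(n+4)d^n/2\rfloor$. If $d\geq 2$, then in cases (1) and (2) of Theorem \ref{upper} one can take $N=\lceil n/2\rceil d^n$.
\end{corollary}

\begin{theorem}\label{lower}
Let $n\ge1$, $d\ge2$ and $m=\lceil n/2\rceil$. There is a right ideal $I$, generated in degree at most $d$, such that $\mathcal V(I)$ contains no arranged spherical set and $\nu(I)\ge md^n$.
\end{theorem}
\begin{proof}
Let $x_0,\ldots,x_n$ be homogeneous coordinates, with $x_0=1$ on $\CC^n$. For $1\le k\le m$ put
\[\omega_k=x_{2k-2}+ix_{2k-1},\qquad \zeta_k=x_{2k-2}-ix_{2k-1}.\]
Together with $x_n$ when $n$ is even, these are coordinates on $\PP^n$. Define forms of degree $d$ by $\phi_{m+1}=0$,
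\[\phi_k=\omega_k^d-\omega_1^{d-1}\zeta_{k-1}-\zeta_1^{d-1}\zeta_k\quad(2\le k\le m),\qquad \phi_1=\omega_1^d-\overline\phi_2 .\]
For even $n$ we also use the real form $\chi=x_n^d-\omega_1^{d-1}\zeta_m-\zeta_1^{d-1}\omega_m$. For odd $n$, every mention of $\chi$ below is to be omitted. Let $I$ be generated by the dehomogenizations of $\chi$ and of $P_k=\overline\phi_k-\phi_{k+1}j$ for $1\le k\le m$. The equations of $\fa$ are
\[u\overline\phi_k+v\overline\phi_{k+1}=0,\qquad u\phi_{k+1}=v\phi_k\qquad(1\le k\le m),\qquad \chi=0.\]

If $C_z\subseteq Z$, then all $\phi_k$, all $\overline\phi_k$ and $\chi$ vanish at $z$. This forces $\omega_1=\zeta_1=0$, and then the vanishing of all coordinates. So $Z$ contains no $C_z$, and it projects injectively to $\PP^n$.

Let $x$ be the point where $\omega_1=u=1$ and all the other coordinates vanish. It lies in $Z^0$. We compute $\OO/\fa_x$ in the chart $\omega_1=u=1$. The first group of equations says that all $\overline\phi_k$ vanish. Then $\phi_1=1$, and the second group says that $\phi_{k+1}=v^k$ for $1\le k\le m$. The equation $\overline\phi_1=0$ becomes $v=\zeta_1^d$. After eliminating $v$, we are left with $\zeta_1^{md}=0$ and the $n-1$ equations
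\[\phi_k=\zeta_1^{(k-1)d},\quad \overline\phi_k=0\quad(2\le k\le m),\qquad\chi=0 .\]
Let $y_1,\ldots,y_n$ be the list $\zeta_1,\omega_2,\zeta_2,\ldots,\omega_m,\zeta_m$, followed by $x_n$ if $n$ is even. These $n-1$ equations have the form
\[y_{l+1}^d=y_l+y_1h_l\qquad(1\le l<n),\]
for polynomials $h_l$, with $1+h_1$ a unit at $x$. By induction on $l$, each $y_l$ is a unit times $y_{l+1}^d$ modulo these equations. So they define a smooth curve with parameter $y_n$, on which $\zeta_1$ has order $d^{n-1}$. Hence
\[\OO/\fa_x\cong\CC[y_n]/(y_n^{md^n}).\]

The image of $x$ is thus an isolated point of the closed set $Z'\subseteq\CC^n$ onto which $Z^0$ projects. So some $f\in S$ vanishes on $Z'$ and generates the maximal ideal of $\OO/\fa_x$. As $Z'$ is stable under conjugation, the real polynomials $f+\overline f$ and $i(f-\overline f)$ also vanish on $Z'$. One of them, say $P$, generates that maximal ideal. Then $P\in\JV$ by \eqref{dict}, and $I+P*I=I$. If $P^N\in I$, then $P^N\in\fa_x$, and so $N\ge md^n$.
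\end{proof}

\begin{remark}\label{left}
The value $\lceil n/2\rceil d^n$ is also correct for $n=1$. Indeed, $P$ acts nilpotently on the right $\HH$-vector space $\HH[q]/(I+P*I)$, whose dimension is at most $d$. We expect the same formula for all $n$ and $d$. We have not proved it for $d=1$, for $n=2$, or for $3\le n\le18$, $n\neq17$, in the presence of real or spherical zeros. In these dimensions, for $d\ge2$, our results place the optimal exponent between $\lceil n/2\rceil d^n$ and $(n+4)d^n/2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AP1} G. Alon, E. Paran, \emph{A central quaternionic Nullstellensatz}, J. Algebra 574 (2021), 252--261.
\bibitem{AP2} G. Alon, E. Paran, \emph{On the geometry of zero sets of central quaternionic polynomials}, J. Algebra 659 (2024), 780--788.
\bibitem{Ar} M. Aryapoor, \emph{Explicit Hilbert's Nullstellensatz over the division ring of quaternions}, J. Algebra 657 (2024), 26--36.
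\bibitem{Ci} J. Cimpri\v c, \emph{Parallels between quaternionic and matrix Nullstellens\"atze}, J. Algebra 682 (2025), 92--108.
\bibitem{GSV} A. Gori, G. Sarfatti, F. Vlacci, \emph{A strong version of the Hilbert Nullstellensatz for slice regular polynomials in several quaternionic variables}, J. Algebra 687 (2026), 269--291; arXiv:2402.16784.
\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{Je} Z. Jelonek, \emph{On the effective Nullstellensatz}, Invent. Math. 162 (2005), 1--17.
\bibitem{Ko} J. Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. 1 (1988), 963--975.
\bibitem{La1} R. Lazarsfeld, \emph{Lectures on linear series}, arXiv:alg-geom/9408011.
\bibitem{La2} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.
\bibitem{LMSZ} Z. Li, X. Meng, X. Su, L. Zhu, \emph{Sharp effective Nullstellensatz for projective Cohen--Macaulay schemes}, arXiv:2610.34946.
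\end{thebibliography}
\end{document}
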